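\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\let\f\varphi
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\SS{\mathcal S}
\def\TT{\mathcal T}
\def\U{\mathbb U}
\def\W{\mathbb W}
\def\Z{\mathbb Z}
\def\Exc{\mathfrak E}
\def\D{{\scriptscriptstyle \operatorname{D}}}
\def\ss{{\scriptstyle \operatorname{ss}}}
\def\st{{\scriptstyle \operatorname{s}}}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}_{{\mathbb P}^2}}
\def\N{\operatorname{N}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
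\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Im{\operatorname{Im}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Gr{\operatorname{Gr}}
\def\Cl{\operatorname{Cl}}
\def\Bl{\operatorname{Bl}}
\def\Proj{\operatorname{Proj}}
\def\ord{\operatorname{ord}}
\def\rank{\operatorname{rank}}
\def\tensor{\otimes}
\def\isom{\simeq}
\def\ba{\begin{array}}
\def\ea{\end{array}}
\newcommand{\noi}{\noindent}

\begin{document}

\title[plane sheaves and blow-ups of Kronecker moduli spaces]
{on the moduli spaces of one-dimensional plane sheaves as blow-ups of Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maican showed that the moduli space of semi-stable plane sheaves with Hilbert polynomial $6m+3$
agrees in codimension $1$ with the blow-up of a Kronecker moduli space at a point.
We settle the corresponding question for every Hilbert polynomial $rm+\chi$ with $r \ge 3$.
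A description as a blow-up exists precisely if $\chi/r$ is the slope of an exceptional bundle.
One has to take the symbolic blow-up along an explicit centre; the ordinary blow-up will do
if and only if $\gcd(r,\chi) \le 8$. We find the largest open set on which the identification holds
and the codimension of its complement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noi
This paper takes up a problem solved in special cases in \cite{lepotier}, \cite{drezet-maican} and \cite{maican}.
Let $M=\M(r,\chi)$ be the moduli space of Gieseker semi-stable sheaves on the complex projective plane
with Hilbert polynomial $rm+\chi$, $r \ge 3$.
Le Potier \cite{lepotier} proved that $\M(4,0)$ is the blow-up of the Kronecker moduli space $\N(3,4,4)$ along a plane.
Dr\'ezet and Maican \cite{drezet-maican} identified the complement of a subvariety of codimension $3$ in $\M(4,2)$
with an open subset of the blow-up of $\N(6,2,2)$ along $\P^2 \times \P^2$.
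Maican \cite{maican} identified the complement of a subvariety of codimension $2$ in $\M(6,3)$
with an open subset of the blow-up of $\N(6,3,3)$ at a point.
The last two results were deduced from a classification of all sheaves in the moduli space.
We extend them to all $r$ and $\chi$ for which such a statement can hold.
We do not classify all the sheaves, and our method does not require it.

Assume first that $\chi/r$ is the slope of an exceptional bundle $\E$ of rank $\rho$.
Then $r=n\rho$, where $n = \gcd(r,\chi)$.
In section 2 we attach to $\E$ exceptional bundles $\E_1$, $\E_2$ of ranks $\rho_1$, $\rho_2$.
The general sheaf in $M$ is the cokernel of a morphism $n\rho_2\, \E_1 \to n \rho_1\, \E_2$,
and this gives a birational map
\[
\pi \colon M \dashrightarrow N = \N(3\rho,\, n\rho_2,\, n\rho_1).
\]
There is a distinguished stable Kronecker module $S \colon 3\rho_2\, \E_1 \to 3\rho_1\, \E_2$.
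For $\chi/r = 1/2$ it is the special matrix of \cite{maican}, whose entries are the products of two coordinates.
We define a subvariety $Z \subset N$ as follows.
If $n \ge 3$, then $Z$ consists of the classes of the direct sums $S \oplus K$.
If $n \le 2$, then $Z$ consists of the classes of the submatrices of $S$, taken in arbitrary bases,
and is isomorphic to $\Gr(n\rho_2,3\rho_2) \times \Gr(n\rho_1,3\rho_1)$.
Let $\I$ be the ideal sheaf of $Z$, let $\I^{(m)}$ be its symbolic powers, and put
\[
B = \Proj \bigoplus_{m \ge 0} \I^{(m)}.
\]
Our main result, theorem \ref{6.1}, says that \emph{$B$ is a projective variety isomorphic to $M$ in codimension $1$,
and $\pi$ lifts to an open immersion into $B$ on the whole open set $X$ where it is defined}.

For $n \ge 4$ the centre consists of properly semi-stable points, and the symbolic powers cannot in general be avoided.
The variety $B$ is the ordinary blow-up $\Bl_Z N$ if and only if $n \le 5$.
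For $6 \le n \le 8$ it is the normalisation of $\Bl_Z N$.
For $n \ge 9$ the ordinary blow-up has an exceptional divisor which does not appear on $M$.
Thus $\pi$ identifies $M$ with $\Bl_Z N$ in codimension $1$ if and only if $n \le 8$.

The sheaves giving points in $X$ are characterised by resolutions at \ref{7.1}.
Put $\rho_0 = \min(\rho_1,\rho_2)$. Leaving aside $\M(3,0)$, $\M(4,0)$ and their twists, which are described in \cite{lepotier},
we show at \ref{7.2} that the codimension of $M \setminus X$ is exactly
\[
\tag{1}
\kappa = \begin{cases}
\min (4,\ n\rho_0+1) & \text{if $n \le 2$}, \\
{\displaystyle \min_{h \ge 1}}\, \big( h^2 + \max(0,\ (n-3h)\rho_0+1) \big) & \text{if $n \ge 3$},
\end{cases}
\]
where $h$ runs through the positive integers. The table lists some cases.
Its first two rows are the results of \cite{drezet-maican} and \cite{maican}.

\begin{center}
{\small
\begin{tabular}{|c|c|c|c|}
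\hline \hline
$M$ & $N$ & centre $Z$ & $\kappa$ \\
\hline
$\M(4,2)$ & $\N(6,2,2)$ & $\P^2 \times \P^2$ & $3$ \\
$\M(6,3)$ & $\N(6,3,3)$ & a point & $2$ \\
\hline
$\M(2n,n)$, $n \ge 4$ & $\N(6,n,n)$ & $S \oplus \N(6,n-3,n-3)$ & $n-1$ \\
$\M(n,0)$, $n \ge 5$ & $\N(3,n,n)$ & $S \oplus \N(3,n-3,n-3)$ & $n-1$ \\
$\M(5,2)$ & $\Gr(2,15)$ & $\P^2 \times \Gr(2,6)$ & $2$ \\
$\M(10,4)$ & $\N(15,2,4)$ & $\P^2 \times \Gr(4,6)$ & $3$ \\
$\M(15,6)$ & $\N(15,3,6)$ & a point & $2$ \\
$\M(13,5)$ & $\Gr(5,39)$ & $\P^2 \times \Gr(5,15)$ & $2$ \\
\hline \hline
\end{tabular}
}
\end{center}

\medskip

The hypothesis on $\chi/r$ is necessary. If $\chi/r$ is not an exceptional slope, then no normal projective variety
isomorphic to $M$ in codimension $1$ admits a birational morphism contracting a divisor, cf.\ \ref{8.1}.

Much is known about the cones of divisors of these spaces.
Woolf \cite{woolf} studied the nef and effective cones of $M$.
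Rational maps to Kronecker moduli spaces built from exceptional bundles go back to Dr\'ezet \cite{drezet87}
and were constructed for arbitrary positive rank by Coskun, Huizenga and Woolf \cite{chw}.
For primitive Chern characters, which here means $n=1$, Li and Zhao \cite{li-zhao} decided when a divisor is contracted
and located the Bridgeland wall at which this happens. Their numerical case distinction corresponds to our cases $n \le 2$ and $n \ge 3$.
Gross and Rezaee \cite{gross-rezaee} study the first wall for objects of rank zero.
Propositions \ref{3.1} and \ref{8.1} belong to this circle of ideas and we claim no novelty for them.
The new results are the identification of the contraction as a blow-up, for all $n$, the comparison with the ordinary blow-up,
and the description of $X$ and of $\kappa$.
The elimination used at \ref{4.4} comes from 4.3 \cite{drezet-maican} and section 10 of \cite{maican}.
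The local quivers of section 5 come from \cite{lebruyn-procesi}.
For representations of quivers, Fei \cite{fei} related blow-ups of moduli spaces to projection functors like the one we use at \ref{7.1}.

\medskip

\noi
{\sc Notations.}
\begin{align*}
\N(q,a,b) = & \text{ the moduli space of semi-stable $b \times a$-matrices} \\
& \text{ whose entries lie in a vector space of dimension $q$,} \\
\Gr(a,q) = & \text{ the Grassmannian of $a$-dimensional subspaces of $\C^q$,} \\
k\F = & \text{ the direct sum of $k$ copies of $\F$,} \\
[\F],\ [K] = & \text{ the points of $M$, $N$ given by a sheaf $\F$, a module $K$,} \\
\F^\D = & \ {\mathcal Ext}^1(\F,\omega_{\P^2}), \\
\f_{ij} = & \text{ the block in row $i$ and column $j$ of a morphism $\f$,} \\
g = & \ (r-1)(r-2)/2.
\end{align*}
A birational map is an \emph{isomorphism in codimension $1$} if it identifies open subsets
whose complements have codimension at least $2$.

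\section{Preliminaries}

\noi
According to \cite{lepotier}, $M$ is an irreducible locally factorial projective variety of dimension $r^2+1$,
its stable locus $M^\st$ is smooth, and its Picard group has rank $2$.
A vector bundle $\TT$ with $\chi(\TT,\F)=0$ determines a line bundle on $M$, depending only on the Chern character of $\TT$,
and a section $\theta_\TT$. On the base of a family $\theta_\TT$ is the determinant of $\RHom(\TT,\F)$, so it vanishes precisely where $\Hom(\TT,\F) \neq 0$.
All fibres of the support morphism $\sigma \colon M \to |\O(r)|$ have dimension $g$, by \cite{yuan}.
The map $[\F] \mapsto [\F^\D]$ is an isomorphism $\M(r,\chi) \to \M(r,-\chi)$, by \cite{maican-duality}.

A \emph{triad} is a full strong exceptional collection of three vector bundles on $\P^2$.
We quote the following from \cite{drezet-lepotier}, \cite{drezet86}, \cite{drezet87} and \cite{gorodentsev-rudakov}.

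\begin{enumerate}
\item[(E1)] Exceptional bundles are slope-stable and are determined by their slopes.
The set $\Exc$ of these slopes is invariant under integer translations and change of sign.
The rank $\rho_\delta$ of the bundle $\E_\delta$ of slope $\delta \in \Exc$ is the denominator of $\delta$.
If $\delta \le \delta'$, then $\Ext^i(\E_\delta,\E_{\delta'})=0$ for $i>0$.
\item[(E2)] The ranks $r_1,r_2,r_3$ of a triad $(\A,\B,\CC)$ are pairwise coprime and satisfy Markov's equation
$r_1^2+r_2^2+r_3^2=3r_1r_2r_3$. We have $\hom(\A,\B)=3r_3$ and $\mu(\B)-\mu(\A)=r_3/(r_1r_2)$.
The triples $(\CC(-3),\A,\B)$, $(\B,\CC,\A(3))$, $(\CC^*,\B^*,\A^*)$ are triads.
The evaluation map $\Hom(\B,\CC) \tensor \B \to \CC$ is surjective.
Its kernel $\B'$ gives a triad $(\A,\B',\B)$, and the inclusion of $\B'$ is the coevaluation map $\B' \to \Hom(\B',\B)^* \tensor \B$.
\item[(E3)] There is an increasing bijection $\iota \colon \Z[1/2] \to \Exc$ which fixes the integers, commutes with change of sign, and has the following property.
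For $\delta = \iota(p/2^q)$, where $q=0$, or $q>0$ and $p$ is odd, put $\delta^\pm = \iota((p \pm 1)/2^q)$.
Then $(\E_{\delta^-},\E_\delta,\E_{\delta^+})$ is a triad in which $\E_\delta$ has maximal rank.
\item[(E4)] Let $x_\delta$ be the smaller root of $x^2-3x+\rho_\delta^{-2}$.
The intervals $(\delta-x_\delta,\delta+x_\delta)$, $\delta \in \Exc$, are disjoint and cover $\Q$.
\end{enumerate}
A solution $x \ge y \ge z$ of Markov's equation in positive integers satisfies
\[
\tag{2}
x \ge yz, \qquad \text{and} \qquad 3yz-x \le y \quad \text{if $x>1$}.
\]
The first inequality follows from $3xyz \le 3x^2$. For the second, note that $x>y$ and that $t^2-3yzt+y^2+z^2$,
whose roots are $x$ and $3yz-x$, is non-positive at $t=y$.

Fix $\gamma \in \Exc$. The subscripts $0,1,2$ below are labels, not slopes. Put
\[
\E = \E_\gamma, \qquad \E_1 = \E_{\gamma^+}(-3), \qquad \E_2 = \E_{\gamma^-}, \qquad
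\G = \Ker(\Hom(\E_2,\E) \tensor \E_2 \to \E).
\]
The ranks of these bundles are denoted by $\rho$, $\rho_1$, $\rho_2$ and $\rho' = 3\rho_1\rho_2-\rho$.
Both $(\E_1,\E_2,\E)$ and $(\E_1,\G,\E_2)$ are triads. By (2), $\rho' \le \max(\rho_1,\rho_2)$ if $\rho>1$. The spaces
\[
A_1 = \Hom(\E_1,\G), \qquad A_2 = \Hom(\G,\E_2), \qquad \Hom(\E_1,\E_2)
\]
have dimensions $3\rho_2$, $3\rho_1$, $3\rho$.
For example, if $\gamma=1/2$, then $(\E_1,\G,\E_2)=(\O(-2),\O(-1),\O)$.
Since $\mu(\E_1) \le \mu(\E_2)-1$, (E1) and Serre duality show that $\E_1^* \tensor \E_2$ and $\E_1^* \tensor \E$ are $0$-regular.
Hence they are globally generated.

\begin{prop}
\label{2.1}
Let $\F$ be a one-dimensional sheaf and put $p=\hom(\E,\F)$, $q=\ext^1(\E,\F)$. Assume that $p=q=0$, or that
\[
\tag{3}
\Hom(\E_{\gamma^+},\F)=0, \qquad \Ext^1(\E_{\gamma^-},\F)=0.
\]
Then, with $a=-\chi(\E_{\gamma^+},\F)$ and $b=\chi(\E_{\gamma^-},\F)$, there is a resolution
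\[
0 \lra a\E_1 \oplus p\G \stackrel{\f}{\lra} q\G \oplus b\E_2 \lra \F \lra 0, \qquad \f_{12}=0.
\]
Conversely, a sheaf having a resolution of this shape, with arbitrary $p$, $q$ and $\f_{12}$, satisfies \emph{(3)},
and $\Hom(\E,\F)$, $\Ext^1(\E,\F)$ are the kernel and the cokernel of the scalar matrix $\f_{12}$.
\end{prop}

\begin{proof}
The functors $\RHom(\E_{\gamma^+},-)[2]$, $\RHom(\E,-)[1]$, $\RHom(\E_{\gamma^-},-)$ take the value $\C$
on $\E_1$, $\G$, $\E_2$ respectively, and each vanishes on the other two bundles. This proves the converse.
As $(\E_1,\G,\E_2)$ is a triad, $\F$ is quasi-isomorphic to a bounded complex of direct sums of these bundles.
After cancellation, all components of the differentials between equal bundles are zero.
The multiplicities of $\E_1$, $\G$, $\E_2$ in degree $i$ are then
\[
\ext^{i+2}(\E_{\gamma^+},\F), \qquad \ext^{i+1}(\E,\F), \qquad \ext^i(\E_{\gamma^-},\F).
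\]
If (3) holds, this is the desired resolution. If $p=q=0$, then the terms of degree $-2$ and $-1$ are multiples of $\E_1$,
and those of degree $0$ and $1$ are multiples of $\E_2$. The two outer differentials vanish, hence so do the two outer terms.
\end{proof}

\begin{prop}
\label{2.2}
Let $\A$, $\B$ be direct sums of members of one triad. Assume that the set $W \subset \Hom(\A,\B)$ of injective morphisms is non-empty
and that their cokernels have Hilbert polynomial $rm+\chi$. Let $W^\st \subset W$ be the subset where the cokernel is stable.
Then $W \setminus W^\st$ has codimension at least $r-1$ and the map $\tau \colon W^\st \to M$, $\tau(\f) = [\Coker(\f)]$, is smooth.
\end{prop}

\begin{proof}
The sheaf $\F=\Coker(\f)$ is pure, and $\RHom(\F,\F)$ is the complex
\[
\Hom(\B,\A) \lra \Hom(\A,\A) \oplus \Hom(\B,\B) \lra \Hom(\A,\B)
\]
placed in degrees $-1,0,1$. Thus $\Ext^2(\F,\F)=0$ and the Kodaira--Spencer map is surjective.
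It follows that $W$ is smooth over the stack of coherent sheaves, which has dimension $-\chi(\F,\F)=r^2$ at $\F$.
In particular, $\tau$ is smooth.

A pure sheaf that is not stable has a filtration with stable factors $\F_1,\ldots,\F_l$ of non-increasing slopes, $l \ge 2$.
Let $r_i$ be their multiplicities. For $i \le j$ we have $\Ext^2(\F_j,\F_i)=\Hom(\F_i,\F_j(-3))^*=0$.
Hence the stack of such filtered sheaves is smooth of dimension
\[
-\sum_{i \le j} \chi(\F_j,\F_i) = r^2 - \sum_{i<j} r_ir_j \le r^2-(r-1).
\]
Forgetting the filtration is a representable morphism, so its image satisfies the same bound.
\end{proof}

\noi
By a \emph{module} we mean a morphism $K \colon a\E_1 \to b\E_2$. We view it as a Kronecker module and also as a complex in degrees $-1$, $0$.
Modules form a hereditary abelian category, whose bounded derived category is
$\E^\perp = \{ K \mid \RHom(\E,K)=0 \} \subset \operatorname{D}^b(\P^2)$.
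The \emph{rank} of $K$ is $b\rho_2-a\rho_1$.
By \cite{drezet87} or \cite{king}, a module of rank zero is semi-stable if and only if it has no submodule of negative rank.
These modules form an abelian category $\SS$. Its simple objects are the stable modules, that is,
those not equivalent to a matrix with a zero block having $p \ge 1$ columns and $q \ge 1$ rows, where $p/a+q/b \ge 1$.

We have $\N(3\rho,a,b)=\Proj R$, where $R$ is the ring of $\SL(a) \times \SL(b)$-invariant polynomials on $\Hom(a\E_1,b\E_2)$.
This variety has positive dimension if $a^2+b^2<3\rho ab$, by \cite{drezet87}.
In that case, since $R$ is factorial, it is normal and $\Q$-factorial, and its class group has rank $1$.

\section{The open stratum}

\noi
In sections 3--7 we assume that $\chi/r=\gamma \in \Exc$. Thus $r=n\rho$, where $n=\gcd(r,\chi)$.
For $[\F] \in M$ we have $\chi(\E_\delta,\F)=r\rho_\delta(\gamma-\delta)$. By (E2), the integers of \ref{2.1} are
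\[
a=n\rho_2, \qquad b=n\rho_1.
\]
Note that $3\rho ab-a^2-b^2=r^2$. Put $N=\N(3\rho,a,b)$ and
\[
\W_h = \Hom(a\E_1 \oplus h\G,\ h\G \oplus b\E_2), \qquad h \ge 0.
\]
We regard functions on $N$ as functions on the set $\W_0^\ss$ of semi-stable modules, invariant under $G_0=\GL(a) \times \GL(b)$.
For $x \in \P^2$ let $s_x \in R$ be the polynomial $K \mapsto \det K(x)$, which is defined up to a constant.
Let $N_0 \subset N$ be the open subset where some $s_x$ is non-zero. Its preimage in $\W_0$ is the set of injective morphisms.
Let $\Theta \subset M$ be the zero set of $\theta_\E$ and put $X_0=M \setminus \Theta$.

\begin{prop}
\label{3.1}
The map $K \mapsto \Coker(K)$ induces an isomorphism $N_0 \to X_0$.
The set $N \setminus N_0$ has codimension at least $2$, and $\Theta$ is a prime divisor.
\end{prop}

\begin{proof}
If $K$ is injective of rank zero, then $\F=\Coker(K)$ is pure and $\Hom(\E,\F)=0$.
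A subsheaf $\F'$ of slope greater than $\gamma$ would have $\chi(\E,\F')>0$, hence $\Hom(\E,\F') \neq 0$. Thus $\F$ is semi-stable.
By \ref{2.1}, we get an exact equivalence between the modules in $\SS$ that are injective as morphisms of sheaves
and the semi-stable sheaves of slope $\gamma$ with $\RHom(\E,\F)=0$.
Both classes are closed under passing to Jordan--H\"older factors.
Hence $N_0 \to X_0$ is a bijective morphism. As $X_0$ is normal, it is an isomorphism.

By global generation, $K \mapsto K(x)$ is a surjective linear map onto a space of square matrices, so $s_x$ is an irreducible polynomial.
The $s_x$ are not all proportional, because, for $K$ injective, $s_x(K)$ vanishes precisely if $x$ lies on the support of $\Coker(K)$.
Thus $N \setminus N_0$ contains no divisor.
Consequently $X_0$ has only constant regular functions and $\Cl(X_0)=\Cl(N)$ has rank $1$.
The components of $\Theta$ are divisors, and they form a basis of the kernel of the surjection $\Cl(M) \to \Cl(X_0)$.
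Since $\Cl(M)$ has rank $2$, there is exactly one component.
\end{proof}

\noi
We denote by $\pi \colon M \dashrightarrow N$ the resulting birational map and by $X \subset M$ its domain of definition.

\section{The divisor and its centre}

\noi
The special module is the composite of evaluation and coevaluation,
\[
S \colon A_1 \tensor \E_1 \lra \G \lra A_2^* \tensor \E_2.
\]
Its matrix is $(v_iu_j)$, where $\{ u_j \}$ is a basis of $A_1$ and $\{ v_i \}$ is a basis of $A_2$.
It has rank zero. It is not injective, because $\rho'<3\rho_1\rho_2$. We begin by studying the products $vu$.

\begin{prop}
\label{4.1}
Let $(\A,\B,\CC)$ be a triad with ranks $r_1,r_2,r_3$.
If $r_1 \ge r_2,r_3$, then every non-zero morphism $\A \to \B$ is generically surjective; if moreover $r_1>r_3$, its cokernel has finite length.
If $r_2 \le \max(r_1,r_3)$, then the composite of non-zero morphisms $\A \to \B \to \CC$ is non-zero.
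\end{prop}

\begin{proof}
Let $\B'$ be the image of the morphism. By the stability of $\A$ and by (2),
\[
\mu(\B)-\mu(\B') \le \mu(\B)-\mu(\A) = \frac{r_3}{r_1r_2} \le \frac{1}{r_2^2}.
\]
If $\B'$ had rank $k<r_2$, the stability of $\B$ would give $\mu(\B)-\mu(\B') \ge 1/(kr_2)$, which is too large.
Thus $\B'$ has rank $r_2$ and $\deg(\B)-\deg(\B') \le r_3/r_1$. This proves the first sentence.
The second follows by applying it to the given triad or to its dual.
\end{proof}

\begin{prop}
\label{4.2}
If $\rho \ge 2$, there exist a generically surjective morphism $\rho_2\E_1 \to \G$ and an injective morphism $\G \to \rho_1\E_2$.
If $\rho>2$, then every non-zero tensor in the kernel of $A_1 \tensor A_2 \to \Hom(\E_1,\E_2)$ has rank at least $3$.
\end{prop}

\begin{proof}
By duality we may assume that $\rho_1 \ge \rho_2$, hence $\rho_1 \ge \rho'$. The first morphism exists by \ref{4.1}.
The elements of $A_2$ have no common kernel on a fibre of $\G$, so we can choose $\rho'$ of them having no common kernel there.
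This gives the second morphism.

Assume that $\rho>2$, so that $\rho_1>1$. By (E2), the cokernel $\HH$ of $\E_1 \to A_1^* \tensor \G$ gives a triad $(\G,\HH,\E_2)$, and $\Hom(\G,\HH)=A_1^*$.
The kernel in question is $\Hom(\HH,\E_2)$. The tensor given by $\lambda \colon \HH \to \E_2$, viewed as a linear map $A_1^* \to A_2$, is composition with $\lambda$.
By (2), $\rank(\HH)=3\rho_2\rho'-\rho_1 \le \max(\rho',\rho_2)$. By \ref{4.1}, this linear map is injective if $\lambda \neq 0$, so it has rank $3\rho_2$.
\end{proof}

\begin{prop}
\label{4.3}
The module $S$ is stable. If $n \le 2$, then, for linearly independent $u_1,\ldots,u_a \in A_1$ and linearly independent $v_1,\ldots,v_b \in A_2$,
the module $(v_iu_j)$ is stable. The induced map $\Gr(a,A_1) \times \Gr(b,A_2) \to N$ is a closed embedding.
\end{prop}

\begin{proof}
If $\rho \ge 2$, then, by \ref{4.1}, no matrix equivalent to one of these has a zero entry. Thus they are stable.
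If $\rho=1$, then $n \ge 3$, $\G=\Omega^1(\gamma)$, and $A_1 \tensor A_2 \to \Hom(\E_1,\E_2)$ is the exterior product on $\C^3$.
A zero block of $S$ then has size at most $1 \times 1$, so $S$ is stable.

Assume that $n \le 2$. If two points have the same image in $N$, we can choose bases such that $v_iu_j=v_i'u_j'$ for all $i,j$.
The set of stable modules is a principal $G_0/\C^*$-bundle over its image in $N$. Therefore a tangent vector killed by the differential can be represented by
$(\dot u_j,\dot v_i)$ with $\dot v_iu_j+v_i\dot u_j=0$ for all $i,j$.
We must show that $u_j'$, $\dot u_j$ are multiples of $u_j$, and that $v_i'$, $\dot v_i$ are multiples of $v_i$.
If $\rho>2$, then by \ref{4.2} the above relations hold already in $A_1 \tensor A_2$, and the claim follows.
If $\rho=2$, then $a=b=2$ and we are multiplying linear forms. The form $u_j$ divides $v_1'u_j'$, $v_2'u_j'$, $v_1\dot u_j$ and $v_2\dot u_j$,
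hence it divides $u_j'$ and $\dot u_j$. The same argument applies to $v_i$.
\end{proof}

\noi
If $n \le 2$, let $Z \subset N$ be the image of this embedding and let $Y \subset \W_0^\ss$ be its preimage. If $n \ge 3$, put
\[
Z = \{ [S \oplus K'] \in N \mid K' \in \SS \}, \qquad Y = \{ K \in \W_0^\ss \mid \Hom(K,S) \neq 0 \}.
\]
As $S$ is simple in $\SS$, we have $Y=G_0 \cdot (\Lambda \cap \W_0^\ss)$, where $\Lambda$ is the affine space of matrices
\[
\left[ \ba{cc} S & 0 \\ \star & \star \ea \right].
\]
In both cases $Y$ is closed in $\W_0^\ss$, irreducible and invariant, and its image is $Z$. We give $Y$ and $Z$ the reduced structures.
For a function $f$ that is regular at the generic point of $Y$, let $\ord_Y(f)$ be its multiplicity at a general point of $Y$. This extends to a valuation.

We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] If $\f_{11} \colon a\E_1 \to h\G$ is generically surjective, $\f_{22} \colon h\G \to b\E_2$ is injective and $\f_{12}=0$,
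then $\f \in \W_h$ is injective for a suitable $\f_{21}$.
\end{enumerate}
Indeed, for general $x$ the spaces $\Ker \f_{11}(x)$ and $\Coker \f_{22}(x)$ have the same dimension.
By global generation we can choose $\f_{21}$ inducing an isomorphism between them.

\begin{prop}
\label{4.4}
For every non-zero rational function $f$ on $N$ we have
\[
\ord_\Theta(f \circ \pi)=\ord_Y(f).
\]
In particular, $\pi(\Theta \cap X)$ is a dense subset of $Z$.
\end{prop}

\begin{proof}
We may assume that $f$ is regular at the generic point of $Z$. For $\f \in \W_1$ write $c=\f_{12} \in \C$.
The hyperplane $c=0$ contains injective morphisms: apply $(*)$, using evaluation and coevaluation if $n \ge 3$, and using \ref{4.2} if $n \le 2$.
By \ref{2.2}, the general point of this hyperplane has stable cokernel.
By \ref{2.1}, the preimage of $\Theta$ under the smooth map $\tau$ is given by $c=0$.
For $c \neq 0$ we can cancel $\G$, so $\ord_\Theta(f \circ \pi)$ is the order along $c=0$ of
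\[
f(\f_{21}-c^{-1}\f_{22}\f_{11}).
\]
If $n \le 2$, write this as $f(\f_{22}\f_{11}-c\f_{21})$. Here $\f_{22}\f_{11}$ is a general point of $Y$ and $\f_{21}$ is a general direction in $\W_0$.
Hence the order is $\ord_Y(f)$.

If $n \ge 3$, the entries of a general $\f_{11}$ span $A_1$ and the entries of a general $\f_{22}$ span $A_2$.
Acting by $G_0$ we may assume that $\f_{22}\f_{11}=S \oplus 0$. Write $\f_{21}=(y_{ij})$ in the corresponding block form.
Multiplying the first block row by $-c$, we see that our function equals
\[
f \left( \left[ \ba{cc} S-cy_{11} & -cy_{12} \\ y_{21} & y_{22} \ea \right] \right).
\]
Its order in $c$, for general $y_{ij}$, is the multiplicity of $f$ at a general point of $\Lambda$.
Since $f$ is invariant, this is $\ord_Y(f)$.
\end{proof}

\section{The symbolic powers of the centre}

\noi
Let $\J_m \subset \O_N$ be the ideal of functions vanishing to order at least $m$ along $Y$.
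Then $\J_1$ is the ideal $\I$ of $Z$, and $\J_m$ is $\I$-primary for $m \ge 1$.
Recall that the symbolic power $\I^{(m)}$ is the $\I$-primary ideal which agrees with $\I^m$ at the generic point of $Z$.
If $n \le 2$, then $Z$ is smooth and lies in the stable locus, so $\J_m=\I^m=\I^{(m)}$.
For $n \ge 3$ we construct a local model of these ideals.

Fix a point of $Z$. It is represented by a module
\[
K=\bigoplus_{i \ge 0} V_i \tensor K_i, \qquad K_0=S, \qquad k=\dim V_0 \ge 1,
\]
where the $K_i$ are stable and pairwise non-isomorphic. All values $1 \le k \le n/3$ occur, as we see by adding to $kS$ an injective morphism.
For two modules $K'$, $K''$, the spaces $\Hom(K',K'')$ and $\Ext^1(K',K'')$ are the kernel and the cokernel of the map
$d(f_1,f_2)=f_2K'-K''f_1$, defined on pairs of scalar matrices.
Choose a complement $C_{ij}$ to the image of $d$ for the pair $(K_i,K_j)$. Then
\[
\U=\bigoplus_{i,j} \Hom(V_i,V_j) \tensor C_{ij} \subset \W_0
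\]
is a complement to the tangent space of the orbit of $K$, invariant under the stabiliser $\Gamma=\prod \GL(V_i)$.
It is the space of representations on $(V_i)$ of a quiver with $\dim C_{ij}$ arrows from $i$ to $j$.
The number of loops at $0$ is $1-\chi(S,S)=1+9\rho^2$.
By Luna's slice theorem \cite{luna}, there is a saturated neighbourhood $U$ of $0$ in $\U$ such that $\eta \mapsto K+\eta$
induces an \'etale map $U/\!/\Gamma \to N$ and an isomorphism $G_0 \times^\Gamma U \isom \W_0^\ss \times_N (U/\!/\Gamma)$.

For $\eta \in \U$ let $\xi$ be the matrix with $k$ rows obtained by putting side by side all arrows that end at $0$, loops included.
Let $Y' \subset \U$ be the locus where $\rank(\xi)<k$. We claim that, near $0$, the preimage of $Y$ is $Y'$.
A morphism $K+\eta \to S$ is a pair $f=(f_1,f_2)$ such that $d(f)+f_2\eta=0$, where $d$ refers to $(K,S)$.
The space $C=\bigoplus V_i^* \tensor C_{i0}$ is a complement to $\Im(d)$, and $f_2\eta \in C$ for $f \in \Ker(d)=V_0^*$.
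The map $f \mapsto d(f)+f_2\eta \bmod C$ is surjective for $\eta$ near $0$. Its kernel contains $V_0^*$, so it equals $V_0^*$ by dimension.
Thus $\Hom(K+\eta,S)$ is the space of linear forms on $V_0$ that annihilate $\xi$. This proves the claim.
After shrinking $U$, the pull-back of $\J_m$ is therefore given by the ideal $J_m \subset \C[\U]^\Gamma$ of invariants vanishing to order at least $m$ along $Y'$.

We now split the vertex $0$. Add a vertex $\infty$ with $\dim V_\infty=k$, let every arrow that ended at $0$ end at $\infty$,
and add an arrow $t \colon V_\infty \to V_0$. Let $\U^+$ be the space of representations of the new quiver and put $\Gamma^+=\Gamma \times \GL(V_\infty)$.
Replacing $\xi$ by $t\xi$ defines a surjection $\nu \colon \U^+ \to \U$.
By the first fundamental theorem for $\GL(V_\infty)$, it identifies $\C[\U]^\Gamma$ with $\C[\U^+]^{\Gamma^+}$.
Let $\Sigma_m$ be the space of polynomials on $\U^+$ that are semi-invariant for the character $(\det_{V_\infty}/\det_{V_0})^m$. We claim that
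\[
\tag{4}
J_m=\det(t)^m \, \Sigma_m.
\]
Indeed, the order of an invariant $f \circ \nu$ along the divisor $\det(t)=0$ can be computed on the transversal slice $t=\operatorname{diag}(c,1,\ldots,1)$.
There $\nu$ multiplies the first row of $\xi$ by $c$. We obtain the order of $f$ along the subspace on which this row vanishes.
The $\Gamma$-orbit of this subspace is $Y'$, so we obtain the order of $f$ along $Y'$. Since $\det(t) \in \Sigma_{-1}$, this gives (4).

Thus $\Proj \bigoplus J_m$ is a moduli space of semi-stable points of $\U^+$.
By \cite{king}, a point is semi-stable if and only if $\dim V_\infty' \ge \dim V_0'$ for each of its subrepresentations $(V_i')$.
Let $\mathcal P \subset \Hom(V_0,V_\infty)$ be the span of the maps given by the paths from $0$ to $\infty$.
Considering the subrepresentation generated by a subspace of $V_0$, we can restate the condition as
\[
\tag{5}
\dim \mathcal P(V') \ge \dim V' \qquad \text{for all subspaces $V' \subset V_0$}.
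\]

\begin{prop}
\label{5.1}
We have $\J_m=\I^{(m)}$ for all $m$, and the algebra $\bigoplus \I^{(m)}$ is of finite type over $\O_N$.
If $n \le 5$, then $\I^{(m)}=\I^m$.
\end{prop}

\begin{proof}
We may assume that $n \ge 3$. The algebra $\bigoplus_{m \ge 0} \Sigma_m$ is a ring of invariants of the reductive group $\Gamma^+$ on $\U^+ \times \C$.
Finite generation follows from (4) by \'etale descent.

Consider a point with $k=1$. Then $Y'$ is the subspace $\xi=0$.
Grade $\C[\U]^\Gamma$ by the degree in $\xi$, so that $J_m$ is the part of degree at least $m$.
By \cite{lebruyn-procesi}, this ring is generated by the traces along oriented cycles.
As $\dim V_0=1$, the trace along a cycle passing $j \ge 1$ times through $0$ is a product of $j$ traces of degree $1$.
Hence $J_m=J_1^m$.
It follows that $\J_m$ agrees with $\I^m$ at the generic point of $Z$, so $\J_m=\I^{(m)}$.
If $n \le 5$, then $k=1$ at every point of $Z$.
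\end{proof}

\noi
Put $B=\Proj \bigoplus \I^{(m)}$. Let $\beta \colon B \to N$ be the projection and put $D=\beta^{-1}(Z)$.

\begin{prop}
\label{5.2}
The projective variety $B$ is normal and $\Q$-factorial.
The set $D$ is a prime divisor, and its local ring is the local ring of $\Theta$ in $M$.
\end{prop}

\begin{proof}
The algebra $\bigoplus \J_m$ is integrally closed, because $N$ is normal and the $\J_m$ are defined by a valuation.
Choose $e \ge 1$ such that $\J_{em}=\J_e^m$ for all $m$. Then $B$ is the blow-up of $\J_e$, so $D$ is the support of a Cartier divisor.
The homogeneous ideal having $\J_{m+1}$ in degree $m$ is prime.
It is the radical of the ideal generated by $\I$, because $\J_{m+1}^e \subset \J_e\J_{em} \subset \I\J_{em}$. Thus $D$ is irreducible.
Its local ring consists of the fractions $f/f'$ with $f,f' \in \J_m$ and $f' \notin \J_{m+1}$, for some $m$.
This is the valuation ring of $\ord_Y$, which is the local ring of $\Theta$ by \ref{4.4}.
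Finally, a prime divisor other than $D$ differs by a rational multiple of $D$ from the pull-back of its image in the $\Q$-factorial variety $N$.
\end{proof}

\begin{prop}
\label{5.3}
\emph{(i)} For every $e \ge \max(1,\lfloor n/3 \rfloor-1)$, the variety $B$ is the normalisation of the blow-up of $\I^{(e)}$.
In particular, for $n \le 8$ it is the normalisation of $\Bl_Z N$.

\noi
\emph{(ii)} If $n \ge 6$, then $\Bl_Z N$ is not normal.

\noi
\emph{(iii)} If $n \ge 9$, then the exceptional divisor of $\Bl_Z N$ is reducible.
\end{prop}

\begin{proof}
(i) We may assume that $n \ge 3$. It suffices to show that, in each local model, $\Sigma_e$ has no common zero on the semi-stable locus.
Then $B$ is finite and birational over the blow-up of $\J_e$.
Derksen and Makam \cite{derksen-makam} proved the following: if the span of some $k \times k$-matrices $P_i$ satisfies (5) and $e \ge \max(1,k-1)$,
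then there are $e \times e$-matrices $T_i$ with $\det(\sum P_i \tensor T_i) \neq 0$.
Take the $P_i$ to be given by paths. This determinant, as a function on $\U^+$, belongs to $\Sigma_e$.

For (ii) and (iii) we identify $V_0$ and $V_\infty$ with $\C^k$. We consider the points of $\U^+$ at which all arrows vanish,
except four of the former loops, say $\xi_1,\ldots,\xi_4 \colon V_0 \to V_\infty$. These points lie over $[K]$.
On them an element of $\Sigma_1$ restricts to an $\SL(k) \times \SL(k)$-invariant of degree $k$ in the $\xi_i$.
The only multilinear invariant of $k$ matrices, up to a scalar, is the polarisation of the determinant.
Hence this restriction is a linear combination of polynomials $\det(\sum \lambda_i\xi_i)$, $\lambda_i \in \C$.

(ii) Take $k=2$ and let $\xi_1,\ldots,\xi_4$ be a basis of the space of $2 \times 2$-matrices.
This point and its transpose are semi-stable. Every element of $\Sigma_1$ takes the same value at both, so they have the same image in the blow-up of $J_1$.
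The determinant of the four vectors $\xi_i \in \C^4$ belongs to $\Sigma_2$ and takes opposite non-zero values at them.
Thus they give distinct points of $\Proj \bigoplus J_m$. By the proof of (i), this is the normalisation of the blow-up of $J_1$, which is therefore not normal.

(iii) Take $k=3$, let $\xi_1,\xi_2,\xi_3$ be a basis of the skew-symmetric matrices and let $\xi_4=0$.
Condition (5) holds, but all matrices $\sum \lambda_i\xi_i$ are singular. We obtain a semi-stable common zero of $\Sigma_1$.
Hence $\bigoplus \J_m$ is not integral over $\bigoplus \I^m$.

Suppose that the exceptional divisor of $\Bl_Z N$ is irreducible. Then every exceptional divisor of the normalisation $B'$ of $\Bl_Z N$ dominates $Z$.
Over the generic point of $Z$ we have $B'=B$ and $\J_m=\I^m$. So $B'$ has only one exceptional divisor, its valuation is $\ord_Y$, and $\I$ has order $1$ along it.
The integral closure of $\I^m$ is the direct image of $\I^m\O_{B'}$, so it equals $\J_m$. This is a contradiction.
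\end{proof}

\section{The moduli space as a blow-up}

\begin{theorem}
\label{6.1}
Assume that $r \ge 3$ and that $\chi/r$ is an exceptional slope. Put $n=\gcd(r,\chi)$.

\noi
\emph{(i)} The morphism $\pi \colon X \to N$ lifts to an open immersion $\alpha \colon X \to B$ into the symbolic blow-up of $N$ along $Z$.
The sets $M \setminus X$ and $B \setminus \alpha(X)$ have codimension at least $2$,
and $\alpha(\Theta \cap X)$ is a dense open subset of the exceptional divisor.

\noi
\emph{(ii)} We have $B=\Bl_Z N$ if and only if $n \le 5$.

\noi
\emph{(iii)} The map $M \dashrightarrow \Bl_Z N$ induced by $\pi$ is an isomorphism in codimension $1$ if and only if $n \le 8$.
\end{theorem}

\begin{proof}
As $M$ is normal and $N$ is projective, $M \setminus X$ has codimension at least $2$.
The set $Z$ does not meet $N_0$, otherwise the valuation $\ord_\Theta$ would have a centre in $X_0$. Thus $\pi$ lifts over $X_0$.

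Let $[\F] \in \Theta \cap X$. Choose $x \in \P^2$ outside the support of $\F$, and a homogeneous $s \in R$ of positive degree that does not vanish at $\pi[\F]$. The function
\[
\tag{6}
f=s_x^{\deg s}/s^{\deg s_x}
\]
is regular on the affine set $N_s = \{ s \neq 0 \}$. It vanishes along $Z$, so $m=\ord_Y(f)$ is positive.
Let $X' \subset \pi^{-1}(N_s)$ be the open neighbourhood of $[\F]$ given by the sheaves whose support avoids $x$.
On $X' \setminus \Theta$ the function $f \circ \pi$ has no zeros. By \ref{4.4}, its divisor on $X'$ is $m\Theta$.
For every $f' \in \J_{ml}(N_s)$ the function $(f'/f^l) \circ \pi$ has therefore no poles on the normal variety $X'$, so it is regular.
These fractions form the coordinate ring of the affine open subset of $B$ determined by $f \in \J_m(N_s)$. Hence $\pi$ lifts over $X'$.

We have constructed a birational morphism $\alpha \colon X \to B$.
It is a local isomorphism along $X_0$ and, by \ref{5.2}, at the generic point of $\Theta$.
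Since $B$ is normal and $\Q$-factorial, the locus where $\alpha$ is not a local isomorphism has pure codimension $1$, cf.\ 1.40 \cite{debarre}.
So this locus is empty and $\alpha$ is an open immersion.
Its image contains $\beta^{-1}(N_0)$ and the generic point of $D$. By \ref{3.1} and \ref{5.2} it meets every divisor of $B$. This proves (i).

Part (ii) follows from \ref{5.1}, \ref{5.2} and \ref{5.3}(ii).
If $n \le 8$, the map $B \to \Bl_Z N$ is finite, and it is an isomorphism over $N \setminus Z$ and over the generic point of $Z$.
As $D$ is irreducible, it is an isomorphism in codimension $1$.
If $n \ge 9$, then at least two prime divisors of $\Bl_Z N$ lie over $Z$, whereas only one prime divisor of $M$ does.
\end{proof}

\section{The indeterminacy locus}

\noi
Let $\f \in \W_h$ satisfy $\f_{12}=0$. The blocks $\f_{11}$ and $\f_{22}$ amount to linear maps
\[
w_1 \colon \C^a \lra \C^h \tensor A_1, \qquad w_2 \colon \C^h \tensor A_2^* \lra \C^b,
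\]
and $\f_{21}$ induces a module $\f' \colon \Ker(w_1) \tensor \E_1 \to \Coker(w_2) \tensor \E_2$.

\begin{prop}
\label{7.1}
\emph{(i)} Assume that $n \ge 3$. Every sheaf giving a point in $X$ is the cokernel of an injective $\f \in \W_h$ with $\f_{12}=0$, for some $h$.
A semi-stable sheaf with such a resolution gives a point in $X$ if and only if $w_1$ is surjective, $w_2$ is injective and $\f'$ belongs to $\SS$.

\noi
\emph{(ii)} Assume that $n \le 2$. The points of $X \setminus X_0$ are precisely the classes of the cokernels of those injective $\f \in \W_1$
for which $\f_{12}=0$, $w_1$ is injective and $w_2$ is surjective.
\end{prop}

\begin{proof}
(i) Let $L \colon \operatorname{D}^b(\P^2) \to \E^\perp$ be the left adjoint of the inclusion. It is given by the triangle
\[
\tag{7}
\RHom(\E,\F) \tensor \E \lra \F \lra L\F.
\]
It fixes $\E_1$ and $\E_2$, and $L\G=A_2^* \tensor \E_2$. If $\F$ has a resolution as in (i), then $L\F$ is the cone of
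\[
\left[ \ba{cc} (hS) \circ w_1 & 0 \\ \f_{21} & w_2 \ea \right] \colon
a\E_1 \oplus h(A_2^* \tensor \E_2) \lra h(A_2^* \tensor \E_2) \oplus b\E_2.
\]
If $w_2$ is not injective, then $\E_2[1]$ is a summand, so $L\F$ is not a module.
If $w_2$ is injective, we cancel and obtain a module of rank zero containing $\f'$, with quotient $\Im(w_1) \tensor \E_1 \to h(A_2^* \tensor \E_2)$.
This quotient is $hS$ if $w_1$ is surjective, and has positive rank otherwise.
Thus the three conditions in (i) hold if and only if $L\F \in \SS$.
By the proof of \ref{4.4}, they hold at a general point of $\Theta$.

We next show that an arbitrary $[\F] \in M$ lies in $X$ if and only if $L\F \in \SS$.
Consider modules $T \colon p\E_1 \to q\E_2$ with $\rho_2p=(3\rho\rho_2-\rho_1)q$, where $q$ is large and divisible. For every module $K$ we have
\[
\chi(K,T)=\frac{q}{\rho_2} \rank(K), \qquad \text{while} \qquad \rank(T)=-\frac{q\rho^2}{\rho_2}.
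\]
By \cite{derksen-weyman}, the determinants of the complexes $\RHom(K,T)$, as functions of $K \in \W_0$, span the component of $R$ of degree $bq$.
This component embeds $N$ in a projective space. It is enough to use general $T$.
By global generation, a general $T$ is a surjective morphism of bundles, so $T \isom \TT[1]$ for a vector bundle $\TT$.
By Serre duality, $\pi$ is then given by the linear system spanned by the sections $\theta_{\TT(3)}$.
Such a section is non-zero at $[\F]$ if and only if $\RHom(L\F,T)=\RHom(\F,T)$ vanishes.

If $L\F \in \SS$, this happens for some $T$. Conversely, assume that it happens.
As the category of modules is hereditary, $L\F=\bigoplus K_i[-i]$ for modules $K_i$ with $\RHom(K_i,T)=0$.
These have rank zero. For $K' \subset K_i$ we have $\Ext^1(K',T)=0$, hence $\rank(K') \ge 0$. Thus $K_i \in \SS$.
A non-zero module of rank zero has a non-zero cokernel sheaf, whose rank is that of the kernel sheaf.
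By (7), the cohomology sheaves of $L\F$ lie in degrees $-1$ and $0$, and the former is torsion-free.
Hence $K_i=0$ for $i \neq -1,0$. Moreover $K_{-1}$ is injective, so its cokernel is both torsion and torsion-free, and $K_{-1}=0$. Thus $L\F \in \SS$.

The base locus of our linear system is therefore given by $L\F \notin \SS$. It is a proper subset of $\Theta$.
The system has no fixed component and $M$ is normal, so its base locus is $M \setminus X$.

Finally, let $[\F] \in X$. Since $\RHom(\E_{\gamma^+},\E)=0$ and $L\F$ is a module, we get
$\Hom(\E_{\gamma^+},\F)=\Hom(\E_{\gamma^+},L\F)=0$.
Duality acts on $X_0$ by transposing modules, so it carries $X$ to the corresponding subset of $\M(r,-\chi)$.
The same argument gives $\Hom(\E_{\gamma^-}^*,\F^\D)=0$, that is $\Ext^1(\E_{\gamma^-},\F)=0$. Now \ref{2.1} provides the resolution.

\medskip

(ii) By duality we may assume that $\rho_1 \ge \rho_2$. Let $\f$ be as in the statement and put $\F=\Coker(\f)$.
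The sheaf $\Coker(\f_{11})$ has finite length. For $\rho>2$ this follows from \ref{4.1}, and for $\rho=2$ the entries of $\f_{11}$ are two independent linear forms.
As $w_2$ is surjective, $\E$ maps onto $\Coker(\f_{22})$. We get a morphism $\E \to \F$ with cokernel $\Coker(\f_{11})$, and this morphism spans $\Hom(\E,\F)$.
A subsheaf $\F'$ of slope greater than $\gamma$ would have $\Hom(\E,\F') \neq 0$, hence finite colength in $\F$, which is impossible.
Thus $\F$ is semi-stable, and $\tau$ extends to a neighbourhood of $\f$ in $\W_1$.
There $\pi \circ \tau$ is given by $\f_{22}\f_{11}-\f_{12}\f_{21}$, so it is regular at $\f$ by \ref{4.3}.
By \ref{2.2}, a linear system without fixed components that defines $\pi$ pulls back to a linear system without fixed components.
The latter has no base point at $\f$, so $[\F] \in X$.

Conversely, let $[\F] \in \Theta \cap X$. The point $\alpha[\F]$ is a normal direction to the smooth variety $Z$.
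Represent its base point by $\f_{22}\f_{11}$ and the direction by $\f_{21}$, and let $\f_c \in \W_1$ have these blocks and $\f_{12}=c$.
The curve $c \mapsto [\f_{22}\f_{11}-c\f_{21}]$ lifts to a curve in $B$ meeting $D$ transversally at $\alpha[\F]$. We have the identity
\[
s_x(\f_{22}\f_{11}-c\f_{21}) = \pm\, c^{\,a\rho_1-\rho'} \det \f_c(x).
\]
Choose $x$ general. Applied to general blocks, this identity and the proof of \ref{4.4} show that the function (6) has order $(a\rho_1-\rho')\deg s$ along $D$.
It has no other zeros near $\alpha[\F]$, so it has the same order on our curve. Thus $\det \f_0(x) \neq 0$ and $\f_0$ is injective.
By the previous paragraph $[\Coker(\f_0)]$ lies in $X$, and by continuity its image is $\alpha[\F]$. Hence it equals $[\F]$.
\end{proof}

\noi
For $\M(6,3)$ part (i) says that $X$ is the set $X_0 \cup X_{10}$ of \cite{maican}.

\begin{theorem}
\label{7.2}
Assume that $(\rho,n)$ is neither $(1,3)$ nor $(1,4)$. Then $M \setminus X$ is non-empty and its codimension is the number $\kappa$ given by \emph{(1)}.
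In particular, the codimension is $n-1$ for $\M(2n,n)$, $n \ge 3$, and for $\M(n,0)$, $n \ge 5$.
\end{theorem}

\begin{proof}
If $n \ge 3$, then $\kappa \le (n-3)\rho_0+2 \le n\rho_0-1$. If $n \le 2$, then $\kappa \le n\rho_0+1 \le r-1$.
In all cases $\kappa \le \min(r-1,\, n\rho_0+1)$.
The properly semi-stable points of $M$ lie in images of products of two moduli spaces of multiplicities $r'+r''=r$.
These have codimension at least $2r'r''-1 \ge r-1$. For the lower bound we may thus work in $M^\st$.

We first show that (3) fails only in codimension at least $\kappa$.
For $\delta \in \Exc$, $\delta \neq \gamma$, let $\Theta_\delta \subset M^\st$ be given by $\Hom(\E_\delta,\F) \neq 0$ if $\delta>\gamma$,
and by $\Ext^1(\E_\delta,\F) \neq 0$ if $\delta<\gamma$. Put $\chi_\delta=|\chi(\E_\delta,\F)|=r\rho_\delta|\delta-\gamma|$.
Let $\Delta \subset \Exc$ be the smallest set that contains $\gamma^\pm$ and contains $\delta^\pm$ for each of its non-integral members $\delta$.
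By (E3), $\Delta$ is finite and disjoint from the interval $(\gamma^-,\gamma^+)$, and its non-integral members satisfy $\delta^-<\gamma<\delta^+$.
We have $\chi_{\gamma^+}=a$ and $\chi_{\gamma^-}=b$.
If $\delta>\gamma^+$, then $\delta-\gamma^+ \ge 1/(\rho_\delta\rho_1)$, so $\chi_\delta \ge n\rho/\rho_1 \ge n\rho_2$ by (2).
The case $\delta<\gamma^-$ is symmetric. Thus $\chi_\delta \ge n\rho_0$ for all $\delta \in \Delta$.

Let $\delta \in \Delta$ be an integer, say $\delta<\gamma$, the other case being dual.
The non-integral curves have codimension $r-1$ in $|\O(r)|$, and so does their preimage under $\sigma$.
If $\F$ has integral support $C$ and $\H^1(\F(-\delta)) \neq 0$, then $\F(-\delta)$ is a subsheaf of $\omega_C$ of colength $g-1-\chi_\delta$.
By \cite{aik}, the Hilbert scheme of $l$ points on an integral plane curve has dimension $l$.
Hence $\Theta_\delta$ has codimension at least $\min(r-1,\chi_\delta+1) \ge \kappa$.

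Let $\delta \in \Delta$ be non-integral. Outside $\Theta_{\delta^-} \cup \Theta_{\delta^+}$ we can apply \ref{2.1} with $\delta$ in place of $\gamma$.
In the resulting spaces of morphisms, which are smooth over $M$ by \ref{2.2}, the preimage of $\Theta_\delta$ is the locus where the scalar matrix $\f_{12}$ does not have maximal rank.
It has codimension $\chi_\delta+1$.
By induction on the denominator of $\iota^{-1}(\delta)$, all $\Theta_\delta$ with $\delta \in \Delta$ have codimension at least $\kappa$.
This applies in particular to $\Theta_{\gamma^+}$ and $\Theta_{\gamma^-}$.

The remaining sheaves of $M^\st \setminus X$ are cokernels of morphisms $\f \in \W_h$, $h \ge 1$, with $\f_{12}=0$.
By \ref{2.2} we may count codimensions in $\W_h$. The equation $\f_{12}=0$ contributes $h^2$.
Assume that $n \le 2$. If $h \ge 2$, then $h^2 \ge \kappa$.
If $h=1$, then by \ref{7.1} one of $w_1$, $w_2$ does not have maximal rank. The total codimension is then at least $(3-n)\rho_0+2 \ge \kappa$.

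Assume that $n \ge 3$ and put $n'=n-3h$. If $n'<0$, then $h^2 \ge \kappa$. Let $n' \ge 0$.
The loci where $w_1$ is not surjective or $w_2$ is not injective have further codimension $n'\rho_2+1$ and $n'\rho_1+1$.
Outside them, for fixed $w_1$ and $w_2$, the module $\f'$ is an arbitrary matrix with $a'=n'\rho_2$ columns and $b'=n'\rho_1$ rows.
If it is not semi-stable, it is equivalent to a matrix with a zero block having $p$ columns and $q$ rows, where $p/a'+q/b'>1$.
Then $a'-p<q\rho_2/\rho_1$, $b'-q<p\rho_1/\rho_2$ and $pq \ge p+q-1 \ge n'\rho_0$. Such modules have codimension at least
\[
3\rho pq-p(a'-p)-q(b'-q) > pq \left( 3\rho-\frac{\rho_2}{\rho_1}-\frac{\rho_1}{\rho_2} \right) = \frac{pq\rho^2}{\rho_1\rho_2} \ge n'\rho_0.
\]
This completes the proof that $M \setminus X$ has codimension at least $\kappa$. For the reverse inequality we distinguish three cases.

Assume that $n \le 2$. By \ref{7.1}(ii) and \ref{2.1}, the sets $\Theta_{\gamma^+}$, $\Theta_{\gamma^-}$ and $\{ \hom(\E,\F) \ge 2 \} \subset M^\st$ do not meet $X$.
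They are determinantal loci of expected codimensions $a+1$, $b+1$ and $4$. It suffices to show that one of expected codimension $\kappa$ is non-empty.
We use Ghione's theorem \cite{ghione}, see also section 7.2 of \cite{lazarsfeld}.
It says that, for a vector bundle $\mathcal V$ on a smooth curve of genus $g$, the locus $\h^0(\mathcal V \tensor \mathcal L) \ge l$
in a component of the Picard scheme is non-empty as soon as its expected codimension $l(l-\chi(\mathcal V \tensor \mathcal L))$ is at most $g$.
Here $r \ge 4$, so $\kappa \le r-1 \le g$, and we apply the theorem on a smooth plane curve of degree $r$.

Assume that $n \ge 3$ and $\rho \ge 2$. By duality we may take $\rho_0=\rho_2$.
The minimum in (1) is attained at some $h \le \lfloor n/3 \rfloor+1 \le n$.
The set of $\f \in \W_h$ for which $\f_{12}=0$ and $w_1$ is not surjective is irreducible of codimension $\kappa$.
It contains an injective morphism: take for $\f_{11}$ and $\f_{22}$ the direct sums of $h$ copies of the morphisms of \ref{4.2}, completed by zeros, and apply $(*)$.
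As $\kappa \le n\rho_0-1<r-1$, its general member has stable cokernel, by \ref{2.2}. By \ref{7.1}(i), this cokernel does not lie in $X$.

Assume that $\rho=1$ and $r=n \ge 5$. Then $\kappa=r-1$, and we may take $\chi=0$.
On a smooth curve $C$ of degree $r$ the line bundles $\F=\O_C(1)(P_1+\cdots+P_{g-r}-P_0)$ form a subvariety of the Picard scheme of dimension $g-r+1$.
The lines through $P_0$ give two independent sections of $\F$ with a linear syzygy. Thus $\Hom(\E,\F) \tensor \Hom(\E_2,\E) \to \Hom(\E_2,\F)$ is not injective.
By (7), $\Hom(\E_2,L\F[-1]) \neq 0$, so $L\F$ is not a module and $[\F] \notin X$. As $C$ varies we get a subset of codimension $r-1$.
\end{proof}

\section{The non-exceptional slopes}

\noi
It remains to show that the hypothesis of theorem \ref{6.1} cannot be weakened.
The argument uses the analogue for one-dimensional sheaves of the Kronecker fibration of \cite{chw}; compare \cite{woolf} and \cite{li-zhao}.

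\begin{prop}
\label{8.1}
Assume that $r \ge 3$ and $\chi/r \notin \Exc$. Then every non-zero effective divisor on $M$ has a multiple with two independent sections.
Consequently, if $M'$ is a normal projective variety isomorphic to $M$ in codimension $1$,
then no birational morphism from $M'$ to a normal projective variety contracts a divisor.
\end{prop}

\begin{proof}
By (E4) and duality we may assume that $\chi/r=\gamma+\varepsilon$, where $\gamma \in \Exc$ and $0<\varepsilon<x_\gamma$.
Write the class of $\F$ in the Grothendieck group as $m\E+b\E_2-a\E_1$.
Then $m=\chi(\E,\F)=r\rho\varepsilon>0$, and $a=-\chi(\E_{\gamma^+},\F)>0$ because $\chi/r<\gamma^+$.
Using $\chi(\F,\F)=-r^2$ and $\chi(\F,\E)=m-3r\rho$, we find
\[
a^2+b^2-3\rho ab=\chi(\F-m\E,\ \F-m\E)=-r^2\rho^2(\varepsilon^2-3\varepsilon+\rho^{-2})<0.
\]
Thus $b>0$ and $\N(3\rho,a,b)$ has positive dimension.

Put $\W=\Hom(a\E_1,\ b\E_2 \oplus m\E)$. As at \ref{3.1}, global generation shows that the non-injective morphisms have codimension at least $2$.
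By \ref{2.2}, the same is true of $\W \setminus W^\st$.
An isomorphism of cokernels lifts to an isomorphism of resolutions, and $\Hom(\E,\E_2)=0$.
So $\Coker(\f)$ determines the component $a\E_1 \to b\E_2$ of $\f$ up to equivalence.
A non-constant rational function on $\N(3\rho,a,b)$ therefore gives a non-constant rational function $f$ on $M$.
Let $H$ be its polar divisor and let $H_0$ be the pull-back of a hyperplane under $\sigma$. Both have two independent sections.

Fix all components of a general $\f$ except the last one, and let this vary in a general pencil in $\Hom(a\E_1,\E)$.
As $\W \setminus W^\st$ has codimension at least $2$, we stay inside $W^\st$, and we get a curve $C_1 \colon \P^1 \to M$ through a general point.
The function $f$ is regular along it, so $H \cdot C_1=0$.
The equation $\det(\f)$ of the support has degree $\rho$ in the last component, so $H_0 \cdot C_1=\rho$.
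Hence $H_0$ and $H$ form a basis of $\operatorname{Pic}(M) \tensor \Q$.
Let $C_2$ be a complete curve in a fibre of $\sigma$, passing through a general point. Then $H_0 \cdot C_2=0$, which forces $H \cdot C_2>0$.

An effective divisor has non-negative degree on $C_1$ and on $C_2$, so its class is a non-negative rational combination of $H_0$ and $H$.
This proves the first assertion. The second follows, because every positive multiple of a contracted divisor has only one section, up to a scalar.
\end{proof}

\end{document}
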